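# The pushed-to-pulled transition beyond Coulomb repulsion: a cubic law without symmetry, and where it ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $d$-dimensional gas with pairwise repulsion is held by an external potential and compressed by a hard wall. We determine the leading term of its excess free energy for interactions whose Fourier transform decays as $|k|^{-2\alpha}$, with $0<\alpha<2$ and any continuous positive angular dependence. The trap and the wall need no symmetry, provided the free gas has a regular edge. The result is an explicit surface integral of the cubed penetration depth. For Riesz interactions with $1<\alpha\le2$ and a class of radial traps, we also solve the problem in a ball exactly. The range of the cubic law is sharp: at $\alpha=2$ we find a transition of order $5/2$.

## 1. Introduction

A phase transition is universal when its order does not depend on the microscopic details of the system. A much studied example is a trapped gas of repelling particles facing a hard wall. While the wall stays clear of the gas (the *pulled* phase) it has no effect. Once it enters the gas (the *pushed* phase) the free energy rises, and in the classical random matrix models it rises as the cube of the displacement [1, 2].

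The setting is a system of $N$ particles in $\mathbb R^d$ with energy $\frac12\sum_{i\ne j}\Phi(x_i-x_j)+N\sum_iV(x_i)$. At order $N^2$ its free energy is governed by the functional
$$
\mathcal E[\rho]=\frac12\iint\Phi(x-y)\,d\rho(x)\,d\rho(y)+\int V\,d\rho
$$
on probability measures, and all our statements concern this functional. Let $\rho_\star$ be its minimiser and $S$ the support of $\rho_\star$. The excess free energy in a closed container $D$ is
$$
F(D)=\inf_{\operatorname{supp}\rho\subset D}\mathcal E[\rho]-\mathcal E[\rho_\star].
$$
For a centred ball $B_R$ we write $F(R)$.

What is known about the onset of $F$? Cunden, Facchi, Ligabò and Vivo [3, 4, 5] treated the Green function of $-a^2\Delta+m^2$, with a convex radial trap and a spherical wall. They obtained
$$
F(R)=\frac12\int_R^{R_\star}\frac{c(r)^2}{a^2r^{d-1}}\,dr, \tag{1}
$$
where $R_\star$ is the free radius and $c(r)$ is the charge on the wall. The transition is therefore of third order. One-cut log-gases on the line are also covered in [5].

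For Riesz kernels in a harmonic trap on the line, Kethepalli *et al.* [6, 7] found the same order. For sub-Coulomb exponents they proposed a profile with an atom on the wall followed by a gap. Recently Li and Wang [8] analysed the isotropic Riesz gas in a harmonic trap against a flat wall, in dimension $d\ge2$. They split the gas into normal columns and showed that each costs the cube of its depth when the free gas fills a ball.

These results rest on a local field equation, on one-dimensional formulae, or on an explicit free minimiser. We show that none of these is needed. Suppose that
$$
\widehat\Phi(k)\sim\Psi(k/|k|)\,|k|^{-2\alpha}\quad(|k|\to\infty),\qquad 0<\alpha<2 .
$$
Suppose also that, at depth $y$ below a point $\sigma\in\partial S$ with outer normal $n$, the free density behaves as $A(\sigma)\omega(y)$, where
$$
\omega(y)=y_+^{1-\alpha}/\Gamma(2-\alpha).
$$
Our main result (Theorem 2) is that a wall penetrating to a small depth $h(\sigma)$ costs
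$$
F\simeq\frac{\kappa}{6}\int_{\partial S}\Psi(n)\,A^2h^3\,d\sigma,\qquad
\kappa=\begin{cases}1,&0<\alpha\le1,\\[1mm] \dfrac{2\alpha-1}{\alpha^3(2-\alpha)},&1<\alpha<2.\end{cases} \tag{2}
$$
Coulomb and Yukawa gases have $\alpha=1$. The range $\alpha>1$, where there is no maximum principle, includes the log-gas in three dimensions.

We also find the exact counterpart of (1) for Riesz gases with $1<\alpha\le2$ (Theorem 1). It shows that the cubic law fails at $\alpha=2$.

The flat problem in section 3 is the column problem of [8], and its solution has the shape proposed in [6]. We claim no novelty for that problem or for the value of $\kappa$. The new results are Theorems 1 and 2.

## 2. Constrained equilibrium measure

Let $V$ be continuous, and let $\Phi$ be even, locally integrable and lower semicontinuous. We minimise over *admissible* measures, meaning compactly supported probability measures of finite energy, and we assume that $\rho_\star$ exists.

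We also assume that every difference $\eta$ of two admissible measures satisfies
$$
Q(\eta):=\iint\Phi(x-y)\,d\eta(x)\,d\eta(y)=\int\widehat\Phi(k)\,|\widehat\eta(k)|^2\frac{dk}{(2\pi)^d}<\infty,
$$
with $\widehat\Phi$ continuous and positive for $k\neq0$. This is classical for Yukawa kernels. It is also classical for the Riesz kernels $\Phi=|x|^{-s}/s$ with $-2<s<d$, read as $-\log|x|$ at $s=0$. For these,
$$
\widehat\Phi(k)=\frac{2^{2\alpha-1}\pi^{d/2}\Gamma(\alpha)}{\Gamma(1+s/2)}\,|k|^{-2\alpha},\qquad \alpha=\frac{d-s}2 . \tag{3}
$$

With the effective potential $\zeta=\Phi*\rho+V$ we have
$$
\mathcal E[\rho+\eta]-\mathcal E[\rho]=\int\zeta\,d\eta+\tfrac12Q(\eta). \tag{4}
$$
Thus $\rho$ is the unique minimiser in $D$ if it satisfies the Euler–Lagrange (E-L) conditions: $\zeta$ is constant on $\operatorname{supp}\rho$, and no smaller elsewhere in $D$.

Now take $\rho=\rho_\star$. By minimality, the linear term in (4) is nonnegative whenever $\rho_\star+\eta$ is admissible. It vanishes if $|\eta|\le C\rho_\star$, because $\rho_\star-t\eta$ is then admissible for small $t>0$. Hence
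$$
F(D)\le\tfrac12Q(\eta)\qquad\text{if } |\eta|\le C\rho_\star\text{ and }\rho_\star+\eta\text{ is admissible and supported in }D. \tag{5}
$$

For a lower bound, let $\phi\in C_c^\infty(\mathbb R^d)$ and put $Q^*(\phi)=\int|\widehat\phi|^2\,\widehat\Phi^{-1}\,dk/(2\pi)^d$. Parseval's identity gives $\frac12Q(\eta)\ge\int\phi\,d\eta-\frac12Q^*(\phi)$. Therefore
$$
F(D)\ge-\int\phi\,d\rho_\star-\tfrac12Q^*(\phi)\qquad\text{if }\phi\ge0\text{ on }D. \tag{6}
$$

Bounds (5) and (6) require no knowledge of the constrained minimiser. We first make them match in one dimension.

## 3. Flat edge

For functions on the line put $\|v\|_\gamma^2=\int|\xi|^{2\gamma}|\widehat v|^2d\xi/2\pi$. Let $I^\gamma$ be convolution with $y_+^{\gamma-1}/\Gamma(\gamma)$. Its inverse $\partial^\gamma$ has Fourier multiplier $(i\xi)^\gamma$. The values of $I^\gamma v$ and $\partial^\gamma v$ at a point depend only on $v$ to the left of that point.

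We have $I^\alpha\omega=y_+$. Pushing the density $\omega$ behind a wall at $y=1$ therefore amounts to approximating $y_+$ in $L^2$ by a function $f$ such that $\partial^\alpha f$ is a positive measure on $[1,\infty)$.

Set $\lambda=1$ if $\alpha\le1$, and $\lambda=(2\alpha-1)/[\alpha(2-\alpha)]>1$ if $1<\alpha<2$. Define
$$
f(y)=\begin{cases}0,&y<1,\\ \lambda\big(\frac{y-1}{\lambda-1}\big)^{\alpha-1},&1\le y<\lambda,\\ y,&y\ge\lambda,\end{cases}
\qquad e=f-y_+,
$$
and
$$
\psi_0(y)=\frac1{\Gamma(\alpha)}\int_y^\infty(z-y)^{\alpha-1}e(z)\,dz .
$$
The function $e$ is bounded and supported in $[0,\lambda]$. We claim that
$$
\partial^\alpha f\ge0,\qquad \int ef=0,\qquad \psi_0\ge0\ \text{on }[1,\infty),\qquad \|e\|_0^2=\kappa/3. \tag{7}
$$

For $\alpha\le1$ we have $\partial^\alpha f=(y-1)_+^{-\alpha}/\Gamma(1-\alpha)+\omega(y-1)$, where the first term means $\delta_1$ if $\alpha=1$. The other three claims are immediate.

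For $\alpha>1$, write $f=f_0+f_1$ with $f_0=\lambda[(y-1)_+/(\lambda-1)]^{\alpha-1}$. Then $\partial^\alpha f_0$ is a positive atom at $1$. The function $f_1$ vanishes for $y\le\lambda$. It is convex for $y>\lambda$, and its right slope at $\lambda$ is $(2-\alpha)/(\alpha+1)>0$. So $f_1$ is convex on $\mathbb R$, and $\partial^\alpha f_1=I^{2-\alpha}f_1''\ge0$.

Next, the choice of $\lambda$ gives
$$
\int_1^\lambda(y-1)^{\alpha-1}e\,dy=(\lambda-1)^\alpha\Big[\frac\lambda{2\alpha-1}-\frac{\lambda-1}{\alpha+1}-\frac1\alpha\Big]=0,
$$
which is the second claim.

On $[1,\lambda]$ the function $e$ is concave, with $e(1)=-1$ and $e(\lambda)=0$. Hence $(z-1)^{\alpha-1}e(z)$ has zero integral there and changes sign once, from negative to positive. Its integral against any nondecreasing function is then nonnegative. For $y\ge1$ the ratio $[(z-y)_+/(z-1)]^{\alpha-1}$ is nondecreasing in $z$, which proves the third claim.

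Finally, the second claim gives
$$
\|e\|_0^2=\int_0^\lambda(y^2-f^2)\,dy=\frac{\lambda^3}3-\frac{\lambda^2(\lambda-1)}{2\alpha-1}=\frac\kappa3 .
$$

To use this solution on a curved boundary we need compactly supported versions of it.

**Lemma 1.** *For every $\delta>0$ there exist $L>1$, $r_0\in(0,1)$ and functions $u,\psi$ as follows.*

*(i) $u$ is bounded and supported in $[0,L]$, with $u\ge-1$ everywhere and $u=-1$ on $(0,1)$. Moreover*
$$
\int u\omega=\int yu\omega=0,\qquad \|u\omega\|_{-\alpha}^2\le\kappa/3+\delta .
$$

*(ii) $\psi$ is continuous, supported in $[-L,L]$ and nonnegative on $[1-r_0,\infty)$. Moreover*
$$
-2\int\psi\omega-\|\psi\|_\alpha^2\ge\kappa/3-\delta .
$$

*Proof.* Fix a smooth $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $0<\gamma<2$ put $G_L=\chi(\cdot/L)\,I^\gamma e$, which belongs to the Sobolev space $H^\gamma$.

For large $y$, the $j$th derivative of $I^\gamma e$ is $O(y^{\gamma-1-j})$. Interpolating between $\|\cdot\|_0$ and $\|\cdot\|_2$ gives $\|G_{2L}-G_L\|_\gamma=O(L^{-1/2})$. So $\partial^\gamma G_L$ converges in $L^2$ along $L=2^j$. Since it equals $e$ on $(-\infty,L)$, the limit is $e$, and
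$$
\|G_L\|_\gamma\to\|e\|_0. \tag{8}
$$

(i) Take $\gamma=2-\alpha$ and $\eta_L=G_L''$. This measure is supported in $[0,2L]$ and has zero mass and zero first moment. By (7) and (8), $\|\eta_L\|_{-\alpha}^2\to\kappa/3$.

On $y<L$ we have $\eta_L=\partial^\alpha f-\omega$. On $y\ge L$ we have $|\eta_L|\le Cy^{-1-\alpha}\le\omega$ for large $L$. Thus $\nu=\eta_L+\omega\mathbf 1_{[0,2L]}$ is a positive measure on $[1,2L]$. It lies in $H^{-\alpha}$, because $\omega\mathbf 1_{[0,2L]}$ is in $L^2$ when $\alpha\le1$ and in $L^1\subset H^{-\alpha}$ when $\alpha>1$.

Let $\theta_r$ be an even nonnegative mollifier of radius $r<1$. Then $\theta_r*\nu-\nu$ has zero mass and first moment. It tends to zero in $\|\cdot\|_{-\alpha}$ by dominated convergence, since $|\widehat\theta_r(\xi)-1|\le C\min\{1,\xi^2\}$.

Define $u$ by $u\omega=\theta_r*\nu-\omega\mathbf 1_{[0,2L]}$. It has the required properties, except that $u=-1$ only on $(0,1-r)$. Replacing $u(y)$ by $u((1-r)y)$ corrects this and multiplies the squared norm by $(1-r)^{-3}$. Take $L$ large and then $r$ small, and rename the bound on the support.

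(ii) By Fubini's theorem and (7), $\int\psi_0\omega=\int e\,y_+=-\kappa/3$. The mirror image of (8), with $\gamma=\alpha$, shows that $\psi_L=\chi(-\cdot/L)\psi_0$ satisfies $\|\psi_L\|_\alpha^2\to\kappa/3$. Also $\psi_L=\psi_0$ on $[0,\infty)$. Take $\psi=\psi_L(\cdot+r_0)$ with $L$ large and $r_0$ small. ∎

For $\alpha>1$ the optimal profile consists of an atom on the wall, a gap, and then the bulk. The same structure gives an exact solution in a ball.

## 4. Riesz interaction

Let $\Phi=|x|^{-s}/s$ with $s>-2$ and $\alpha=(d-s)/2>1$. We use $t=|x|^2$ as radial variable and put
$$
p=\frac s2,\qquad \Lambda=\frac{\Gamma(d/2)}{2\,\Gamma(1+p)\,\Gamma(\alpha)},\qquad (Tg)(t)=\Lambda\int_0^1x^p(1-x)^{\alpha-1}g(tx)\,dx .
$$
To a radial measure $\rho$ with no atom at the origin, under which $|x|^2$ has distribution $\bar\rho$, we associate the transform
$$
f(\tau)=\int v^{1-d/2}(v-\tau)_+^{\alpha-1}\,d\bar\rho(v).
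$$
Then
$$
\rho(\mathbb R^d)=-2\Lambda\int_0^\infty\tau^pf'(\tau)\,d\tau,\qquad \frac d{dt}(\Phi*\rho)=Tf'. \tag{9}
$$

This is a form of Rubin's factorisation of radial Riesz potentials [9]. By Tonelli's theorem it suffices to check it for a unit charge spread on the sphere $|x|^2=v$. The first identity is then a beta integral. The potential of the sphere is $s^{-1}t_>^{-p}\,{}_2F_1(p,1-\alpha;d/2;t_</t_>)$, where $t_<$ and $t_>$ are the smaller and the larger of $t,v$. Its $t$-derivative, valid also at $s=0$, is
$$
\begin{cases}
\dfrac{1-\alpha}{d}\,v^{-p-1}\,{}_2F_1(1+p,2-\alpha;1+\tfrac d2;t/v),&t<v,\\[2mm]
-\dfrac12\,t^{-p-1}\,{}_2F_1(1+p,1-\alpha;\tfrac d2;v/t),&t>v .
\end{cases}
$$
Euler's integral identifies both expressions with $Tf'$. Since $\alpha>1$, the derivative is continuous at $t=v$.

Now let $\alpha\le2$. Any convex function $f$ on $(0,\infty)$ that vanishes for $\tau\ge a$ is the transform of a positive measure on $|x|^2\le a$. Indeed, write $f(\tau)=\int(z-\tau)_+f''(dz)$. A beta integral shows that we may take
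$$
d\bar\rho(v)=\frac{v^{d/2-1}}{\Gamma(\alpha)\Gamma(2-\alpha)}\Big[\int_{z>v}(z-v)^{1-\alpha}f''(dz)\Big]dv \tag{10}
$$
for $\alpha<2$, and $d\bar\rho=v^{d/2-1}f''(dv)$ for $\alpha=2$.

We consider radial traps with $dV/dt=Tw'$. Here $w$ is continuous on $[0,\infty)$, smooth on $(0,\infty)$, and satisfies
$$
w'>0\ge w'',\qquad \int_0^\infty\tau^pw'\,d\tau=\infty,\qquad w'(\tau)=O(\tau^{\vartheta-1})\ \text{ as }\tau\to0
$$
for some $\vartheta>\max\{0,-p\}$. This class contains the powers $V=|x|^{2\vartheta}$ with $\max\{0,-p\}<\vartheta\le1$, for which $w\propto\tau^\vartheta$, and their positive combinations. The harmonic trap $|x|^2/2$ has $w'=d/2$.

Define $t_\star=R_\star^2$ by $2\Lambda\int_0^{t_\star}\tau^pw'\,d\tau=1$. The convex function $f=(w(t_\star)-w)_+$ is the transform of a probability measure. Its effective potential satisfies $\zeta'=T(f'+w')$, which is zero for $t<t_\star$ and positive for $t>t_\star$. So this measure is $\rho_\star$.

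For the pushed phase, put $b=R^2<t_\star$. For $0\le a<b$ let
$$
e(\tau)=c\,\big[(b-\tau)^{\alpha-1}-(b-a)^{\alpha-1}\big]+w(\tau)-w(a),
$$
where $c=c(a,b)>0$ solves the linear equation
$$
\int_a^b\tau^{p-1}(b-\tau)^{\alpha-1}e(\tau)\,d\tau=0. \tag{11}
$$
Finally define
$$
\mathcal M(a,b)=2\Lambda\Big[\int_0^a\tau^pw'\,d\tau+(\alpha-1)\,c\int_a^b\tau^p(b-\tau)^{\alpha-2}d\tau\Big].
$$

**Theorem 1.** *Let $1<\alpha\le2$ and $R<R_\star$.*

*(i) If $\mathcal M(0,b)>1$, the equation $\mathcal M(a,b)=1$ has a root $a\in(0,b)$. Whenever such a root exists, the minimiser in $B_R$ has transform*
$$
f(\tau)=c\,(b-\tau)_+^{\alpha-1}-e(\tau)\,\mathbf 1_{\tau<a}.
$$
*It consists of a core in $|x|^2\le a$, an empty gap, and a charge $q=cR^{d-2}$ on the wall. If $\mathcal M(0,b)\le1$, the minimiser is uniform on the wall, and we set $a=0$, $c=R^{2-d}$, $q=1$.*

*(ii) In both cases*
$$
F(R)=\int_R^{R_\star}q(r)E(r)\,dr,\qquad E(R)=-2\Lambda R^{1-d}\int_a^b\tau^p(b-\tau)^{\alpha-1}e'(\tau)\,d\tau . \tag{12}
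$$

*(iii) Let $\epsilon=R_\star-R\downarrow0$, and evaluate $w'$ and $w''$ at $t_\star$. If $\alpha<2$, then $F$ is smooth up to $R_\star$ in a left neighbourhood of $R_\star$, and*
$$
F\sim\tfrac43\,\kappa\,\Lambda R_\star^{s+1}(w')^2\,\epsilon^3. \tag{13}
$$
*If $\alpha=2$ and $w''(t_\star)<0$, then*
$$
F\sim\tfrac2{15}\,\Lambda R_\star^{s-2}\,\frac{(w')^{5/2}}{|w''|^{1/2}}\,(2R_\star\epsilon)^{5/2}. \tag{14}
$$

*Proof.* (i) The function $\mathcal M(\cdot,b)$ is continuous on $[0,b)$. As $a\uparrow b$ we have $c=O((b-a)^{2-\alpha})$, so $\mathcal M\to2\Lambda\int_0^b\tau^pw'<1$. This gives a root when $\mathcal M(0,b)>1$.

Let $a$ be a root. The function $e$ is concave on $[0,b]$ and vanishes at $a$. Equation (11) forces $e'(a)\ge0$, so $-e\mathbf 1_{\tau<a}$ is convex. Hence $f$ is the transform of a positive measure of the stated form. By (9) its mass is $\mathcal M(a,b)=1$.

On $(0,b)$ we have $f'+w'=e'\mathbf 1_{\tau>a}$. So $\zeta$ is constant on $[0,a]$, and for $a\le t\le b$
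$$
\zeta(t)-\zeta(a)=\Lambda t^{1-d/2}\int_a^t\tau^{p-1}(t-\tau)^{\alpha-1}e(\tau)\,d\tau . \tag{15}
$$
This vanishes at $t=b$ by (11). On $(a,b)$ the function $e$ is first nonnegative and then nonpositive, while $[(t-\tau)_+/(b-\tau)]^{\alpha-1}$ is nonincreasing in $\tau$. The sign-change argument of section 3 shows that (15) is nonnegative. Thus the E-L conditions hold, and the energy is finite because $\zeta$ is bounded.

Now let $\mathcal M(0,b)\le1$. By (9), $\mathcal M(0,b)=c(0,b)R^{d-2}$, so $R^{2-d}\ge c(0,b)$. The integral in (11) decreases with $c$, so (15) with $a=0$ gives $\zeta(b)\le\zeta(0)$. Also $\zeta'=Te'$ is nonincreasing on $(0,b)$, so $\zeta$ is concave. Hence $\zeta\ge\zeta(b)$ on $[0,b]$, and the E-L conditions hold again.

(ii) The function $F$ is nonincreasing. It is locally Lipschitz, as one sees by dilating a minimiser into a slightly smaller ball: the interaction energy is multiplied by a power (or shifted by a logarithm), and $x\cdot\nabla V$ is locally bounded.

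Move the shell of the minimiser in $B_R$ to a nearby radius $r$, keeping the core fixed. The resulting excess energy bounds $F(r)$ from above, with equality at $r=R$. The interaction between two spheres is a symmetric $C^1$ function of their radii. So this bound has derivative $2Rq\,\zeta'(b)=-qE$ at $r=R$. Therefore $F'=-qE$ almost everywhere, which gives (12).

(iii) Put $\ell=b-a$ and $\tilde c=c\,\ell^{\alpha-2}$, and substitute $\tau=b-\ell y$ in the integrals over $(a,b)$. Then $\tilde c$ and $\mathcal M$ are smooth functions of $(\ell,b)$ near $(0,t_\star)$. At that point $\mathcal M=1$ and
$$
\tilde c=\frac{2\alpha-1}{\alpha^2-1}\,w',\qquad
\partial_b\mathcal M=2\Lambda t_\star^pw',\qquad
\partial_\ell\mathcal M=2\Lambda t_\star^pw'\,\frac{\alpha(2-\alpha)}{\alpha^2-1}.
$$
For $\alpha<2$ the implicit function theorem gives a smooth root with $\ell\sim\frac{\alpha^2-1}{\alpha(2-\alpha)}(t_\star-b)$. Then $qE$ is smooth as well, and
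$$
qE\sim2\Lambda R_\star^{s-1}\ell^2\,\tilde c\,\Big(\frac{\tilde c}2-\frac{w'}\alpha\Big)\sim\kappa\Lambda R_\star^{s-1}(w')^2(t_\star-b)^2 .
$$
Since $t_\star-b\sim2R_\star\epsilon$, integration gives (13).

For $\alpha=2$, equation (11) gives $c=w'(a)+\frac14w''(a)\ell+O(\ell^2)$. Hence $e'(a+x)=w''(a)(x-\ell/4)+O(\ell^2)$ for $0\le x\le\ell$. The condition $\mathcal M=1$ reads
$$
-\int_a^b\tau^pe'\,d\tau=\int_b^{t_\star}\tau^pw'\,d\tau .
$$
The two sides are asymptotic to $t_\star^p|w''|\ell^2/4$ and $t_\star^pw'\,(t_\star-b)$. By continuity there is a root with $\ell^2\sim4w'(t_\star-b)/|w''|$. Then $qE\sim\Lambda R_\star^{s-1}w'|w''|\ell^3/12$, and integration gives (14). ∎

For the harmonic trap and $d-4<s<d-2$, formula (13) becomes
$$
F\sim\kappa\,\frac{d(s+2)}{6R_\star}\,\epsilon^3,\qquad R_\star^{s+2}=\frac{\Gamma(2+s/2)\,\Gamma(\alpha)}{\Gamma(1+d/2)} .
$$
The order $5/2$ occurs at $s=d-4$ for each power $|x|^{2\vartheta}$ in our class with $\vartheta<1$. The free minimisers in that case were found in [10].

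In the harmonic trap with $\alpha\ge2$ the free gas lies on a sphere [11], and the order is lower still. For a unit charge on the sphere of radius $R$ the transform $f$ is convex, so $\zeta$ is convex in $t$. By homogeneity, $2\zeta'(b)=1-(R_\star/R)^{s+2}$, which defines $R_\star$ in this case. The sphere therefore satisfies the E-L conditions in $B_R$ for $R\le R_\star$, and in $\mathbb R^d$ for $R=R_\star$. Integrating $F'=2R\zeta'(b)$ gives $F\sim\frac12(s+2)\epsilon^2$.

So the cubic law cannot extend to $\alpha\ge2$. We now show that below this value it requires neither symmetry nor a Riesz kernel.

## 5. General interaction

Let $0<\alpha<2$. In addition to the standing assumptions of section 2, we make three hypotheses.

**(H1) Kernel.** As $|k|\to\infty$, $|k|^{2\alpha}\widehat\Phi(k)-\Psi(k/|k|)\to0$, where $\Psi$ is continuous and positive on the unit sphere. For $0<|k|\le1$ we have $C^{-1}\le\widehat\Phi(k)\le C|k|^{-4}$.

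**(H2) Regular edge.** The set $S$ is the closure of a bounded open set with $C^2$ boundary. Near $\partial S$ the measure $\rho_\star$ is absolutely continuous, and
$$
\rho_\star(\sigma-yn(\sigma))=A(\sigma)\,\omega(y)\,(1+o(1))\qquad(y\downarrow0)
$$
uniformly in $\sigma\in\partial S$, with $A$ continuous and positive.

**(H3) Wall.** There are functions $h_\epsilon:\partial S\to[0,\epsilon]$ whose Lipschitz constants tend to $0$ with $\epsilon$. Put $\Sigma_\epsilon=\{h_\epsilon>0\}$. For some fixed small $y_0>0$, the closed set $D_\epsilon$ is disjoint from the segments
$$
\{\sigma-yn(\sigma):\ \sigma\in\Sigma_\epsilon,\ -y_0<y<h_\epsilon(\sigma)\}
$$
and contains the rest of $S$.

We write $|\Sigma_\epsilon|$ for the area of $\Sigma_\epsilon$. When $d=1$, area means counting measure.

**Theorem 2.** *Under (H1)–(H3), as $\epsilon\to0$,*
$$
F(D_\epsilon)=\frac\kappa6\int_{\partial S}\Psi(n)\,A^2h_\epsilon^3\,d\sigma+o\big(\epsilon^3|\Sigma_\epsilon|\big). \tag{16}
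$$

Hypothesis (H2) concerns only the free gas, and it is the analogue of the off-criticality condition in [5]. It holds in the following cases, among others.

- Coulomb gases with $V\in C^2$, a $C^2$ droplet and $\Delta V>0$. Here $A=\Delta V/\Omega_d$, where $\Omega_d$ is the area of the unit sphere.
- The radial Yukawa gases of [3], whose density jumps at the edge.
- All the gases of section 4 with $\alpha<2$, by (10).
- Anisotropic Riesz kernels of degree $-s$, with $s\in[d-3,d)\cap(0,5]$, in a harmonic trap. If the kernel and its Fourier transform are positive and continuous on the sphere, then $\rho_\star\propto(1-|Bx|^2)_+^{1-\alpha}$ for an invertible matrix $B$ [12, Theorem 1.1].

The proof rests on a lemma about thin layers. Put $H=h_\epsilon/\epsilon$. Let $P(\sigma,H,\cdot)$ be a continuous map from $\partial S\times[0,1]$ to $L^1(-L,L)$ that vanishes at $H=0$. We call a family of signed measures $\mu_\epsilon$ a *layer with profile $P$* if
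$$
\int\varphi\,d\mu_\epsilon=\int_{\Sigma_\epsilon}d\sigma\int_{-L}^L\varphi(\sigma-\epsilon zn)\,P_\epsilon(\sigma,z)\,dz,
$$
where $P_\epsilon(\sigma,\cdot)-P(\sigma,H(\sigma),\cdot)\to0$ in $L^1$, uniformly in $\sigma$. For a multiplier $m$ define
$$
\mathcal Q_\epsilon[m]=\epsilon\int m(\epsilon k)\,|\widehat\mu_\epsilon(k)|^2\frac{dk}{(2\pi)^d}.
$$

**Lemma 2.** *(a) If $m$ is a real even Schwartz function, and $\widehat P$ denotes the Fourier transform in $z$, then*
$$
\mathcal Q_\epsilon[m]=\int_{\Sigma_\epsilon}d\sigma\int m(\xi n)\,|\widehat P(\sigma,H(\sigma),\xi)|^2\frac{d\xi}{2\pi}+o(|\Sigma_\epsilon|).
$$

*(b) Let $j\in\{0,1,2\}$. Suppose that $P_\epsilon=\partial_z^jG_\epsilon$, with $G_\epsilon$ uniformly bounded and supported in $|z|\le L$. Then $\mathcal Q_\epsilon[|k|^{-2j}]=O(|\Sigma_\epsilon|)$.*

*Proof.* (a) Let $W$ be the inverse Fourier transform of $m$. Extend $P_\epsilon$ by zero off $\Sigma_\epsilon$, which is consistent with $P=0$ at $H=0$. Then $\mathcal Q_\epsilon[m]$ is the integral over $\sigma\in\Sigma_\epsilon$ of
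$$
\epsilon^{1-d}\int_{\partial S}d\sigma'\iint W\Big(\frac{\sigma-\sigma'}\epsilon-zn+z'n'\Big)P_\epsilon(\sigma,z)\,P_\epsilon(\sigma',z')\,dz\,dz',
$$
where $n'=n(\sigma')$. Since $W$ decays rapidly, the region $|\sigma'-\sigma|>K\epsilon$ contributes $O(1/K)$, uniformly in $\sigma$ and $\epsilon$.

On the remaining region the rescaled surface converges to the tangent plane and $n'-n\to0$. Also $|H(\sigma')-H(\sigma)|\le K\operatorname{Lip}h_\epsilon\to0$. All these limits are uniform in $\sigma$.

Letting $\epsilon\to0$ and then $K\to\infty$, we see that the displayed expression differs by a uniform $o(1)$ from
$$
\iint W_n(z'-z)\,P(z)P(z')\,dz\,dz',\qquad W_n(t)=\int_{n^\perp}W(v+tn)\,dv .
$$
The Fourier transform of $W_n$ is $m(\xi n)$, which proves (a).

(b) Integrate by parts $j$ times along the straight normal segments, and apply the Cauchy–Schwarz inequality. The Jacobian $J(\sigma,y)$ of the normal coordinates tends uniformly to $1$ as $y\to0$. So for every Schwartz function $\varphi$,
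$$
\Big|\int\varphi\,d\mu_\epsilon\Big|\le C\epsilon^{j-1/2}|\Sigma_\epsilon|^{1/2}\|\nabla^j\varphi\|_{L^2}.
$$
By duality, $\int|k|^{-2j}|\widehat\mu_\epsilon|^2dk\le C\epsilon^{2j-1}|\Sigma_\epsilon|$. ∎

*Proof of Theorem 2.* Fix a small $\delta>0$, and take $u,\psi,L,r_0$ from Lemma 1. Put
$$
m_\epsilon(k)=\epsilon^{-2\alpha}\widehat\Phi(k/\epsilon),\qquad m_0(k)=\Psi(k/|k|)\,|k|^{-2\alpha}.
$$
Let $j=0$ if $\alpha\le1$, and $j=1$ otherwise, so that $j<\alpha<2$. Uniformly in $k\ne0$,
$$
|m_\epsilon-m_0|\le o(1)\,(|k|^{-2j}+|k|^{-4}),\qquad |m_\epsilon^{-1}-m_0^{-1}|\le o(1)\,(1+|k|^{2\alpha}). \tag{17}
$$
To see this, split at $|k|=K\epsilon$ with $K$ large. Above this value use the asymptotics in (H1). Below it, $m_\epsilon+m_0\le C_K\epsilon^{4-2\alpha}|k|^{-4}$ and $m_\epsilon^{-1}+m_0^{-1}\le C_K\epsilon^{2\alpha}$.

*Upper bound.* The free density along the normal at $\sigma$ is $\rho_\sigma(y)=\rho_\star(\sigma-yn)J(\sigma,y)$. For $\sigma\in\Sigma_\epsilon$ and $h=h_\epsilon(\sigma)$, let $\eta$ have density $u_\sigma(y/h)\rho_\sigma(y)$ with respect to $d\sigma\,dy$, where
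$$
u_\sigma(z)=u(z)+(c_0+c_1z)\,\mathbf 1_{(L,L+1]}(z).
$$
We choose $c_0,c_1$ so that the mass and the first moment of $\eta$ vanish on each normal.

By (H2), $\rho_\sigma(hz)/(Ah^{1-\alpha})=\omega(z)(1+o(1))$ uniformly for $0<z\le L+1$. The linear system for $c_0,c_1$ therefore tends to one whose matrix is an invertible Gram matrix and whose right-hand side is zero. Hence $c_0,c_1\to0$ uniformly.

For small $\epsilon$ we thus have $u_\sigma\ge-1$ and $|\eta|\le C\rho_\star$. Since $u_\sigma=-1$ on $(0,1)$, the probability measure $\rho_\star+\eta$ is supported in $D_\epsilon$. So (5) applies.

Now $\eta=\epsilon^{2-\alpha}\mu_\epsilon$, where $\mu_\epsilon$ is a layer with profile $P=A(\sigma)\,u(z/H)\,\omega(z)$. It follows that $Q(\eta)=\epsilon^3\mathcal Q_\epsilon[m_\epsilon]$. The two vanishing moments allow us to use Lemma 2(b) with exponents $1$ and $2$. If $\alpha\le1$ the profiles are bounded, and we may also use it with exponent $0$.

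Given $\delta'>0$, choose an even $m\in C_c^\infty(\mathbb R^d\setminus\{0\})$ such that
$$
0\le m_0-m\le\delta'(|k|^{-2j}+|k|^{-4}).
$$
This is possible because $j<\alpha<2$. Apply Lemma 2(a) to $m$, and bound the remainder by (17) and Lemma 2(b). Since $\delta'$ is arbitrary and $\|u(\cdot/H)\omega\|_{-\alpha}^2=H^3\|u\omega\|_{-\alpha}^2$, we obtain
$$
F(D_\epsilon)\le\frac{\epsilon^3}2\Big(\frac\kappa3+\delta\Big)\int\Psi A^2H^3\,d\sigma+o(\epsilon^3|\Sigma_\epsilon|). \tag{18}
$$

*Lower bound.* Let $\chi_\delta:[0,1]\to[0,1]$ be continuous, equal to $0$ on $[0,\delta]$ and to $1$ on $[2\delta,1]$. Set
$$
P(\sigma,H,z)=\Psi(n)A(\sigma)\,\chi_\delta(H)\,H^{1+\alpha}\psi(z/H).
$$
This function is jointly continuous. Define $\phi_0(\sigma-\epsilon zn)=\epsilon^{1+\alpha}P(\sigma,H(\sigma),z)$ for $|z|\le L$, and $\phi_0=0$ elsewhere. Let $\phi=\theta_{r\epsilon}*\phi_0$, where $\theta_{r\epsilon}$ is a radial nonnegative mollifier of radius $r\epsilon$ and $0<r<r_0\delta/2$.

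Two points of the layer at distance at most $r\epsilon$ have coordinates satisfying
$$
|z-z'|\le r,\qquad |\sigma-\sigma'|\le2r\epsilon,\qquad |H(\sigma)-H(\sigma')|=o(1). \tag{19}
$$
The function $\phi_0$ can be negative only where $H>\delta$ and $z<(1-r_0)H$. By (19), for small $\epsilon$, $\phi$ can be negative only where $H>0$ and $-L-1\le z<H$. These points lie outside $D_\epsilon$, so (6) applies.

Also by (19), $\phi$ is supported over $\Sigma_\epsilon$ in $|z|\le L+1$. This region has $\rho_\star$-mass $O(\epsilon^{2-\alpha}|\Sigma_\epsilon|)$. There $|\phi-\phi_0|\le\epsilon^{1+\alpha}(\varpi(r)+o(1))$, where $\varpi$ is the modulus of continuity of $P$ in $z$. Using (H2) we get
$$
\epsilon^{-3}\int\phi\,d\rho_\star=\Big(\int\psi\omega\Big)\int\Psi A^2\chi_\delta H^3\,d\sigma+\big(O(\varpi(r))+o(1)\big)|\Sigma_\epsilon| .
$$

Next, $\phi_0\,dx=\epsilon^{2+\alpha}\mu_\epsilon$, where $\mu_\epsilon$ is a layer with $P_\epsilon=PJ$. Therefore
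$$
Q^*(\phi)=\epsilon^3\,\mathcal Q_\epsilon\big[\,|\widehat\theta_r|^2/m_\epsilon\big].
$$
By (17), this multiplier converges uniformly to $|\widehat\theta_r|^2/m_0$. The limit is continuous, vanishes at infinity and is at most $1/m_0$. Approximate it uniformly from below by even Schwartz functions, and use Lemma 2(a) together with Lemma 2(b) for exponent $0$. This gives
$$
\epsilon^{-3}Q^*(\phi)\le\|\psi\|_\alpha^2\int\Psi A^2\chi_\delta^2H^3\,d\sigma+o(|\Sigma_\epsilon|).
$$

Since $\chi_\delta^2\le\chi_\delta$, inequality (6) and Lemma 1(ii) yield
$$
\epsilon^{-3}F(D_\epsilon)\ge\frac12\Big(\frac\kappa3-\delta\Big)\int\Psi A^2\chi_\delta H^3\,d\sigma-\big(O(\varpi(r))+o(1)\big)|\Sigma_\epsilon| . \tag{20}
$$
Replacing $\chi_\delta$ by $1$ changes the integral by $O(\delta^3|\Sigma_\epsilon|)$. Divide (18) by $\epsilon^3|\Sigma_\epsilon|$ and (20) by $|\Sigma_\epsilon|$. Letting $\epsilon\to0$, then $r\to0$, and then $\delta\to0$ proves (16). ∎

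## 6. Pressure and order parameter

The leading term of (16) is the work done against a local pressure
$$
\Pi=\frac\kappa2\,\Psi(n)\,A^2h^2 .
$$
The exponent of the transition then depends on how the contact region grows.

**Contact along a surface.** If $h_\epsilon=\epsilon H$ for a fixed Lipschitz function $0\le H\le1$, not identically zero, then $F\sim\frac\kappa6\epsilon^3\int\Psi A^2H^3d\sigma$. The onset is cubic for every kernel and trap covered by Theorem 2.

For a Coulomb gas in a ball this gives $F\sim R_\star^{d-1}(\Delta V)^2\epsilon^3/6$, in agreement with (1). For the gases of section 4 with $\alpha<2$, equation (10) gives $A=2(2R_\star)^{1-\alpha}w'/[\Omega_d\Gamma(\alpha)]$. Inserting this and (3) into (16) reproduces (13), which was derived independently.

**Contact at a point.** Let a flat wall advance a distance $\epsilon$ after first touching $S$ at a single point, where the Gauss curvature is $\mathcal K>0$. The depth is asymptotically parabolic, with maximum $O(\epsilon)$ and Lipschitz constant $O(\sqrt\epsilon)$. So (H3) holds after multiplying $\epsilon$ by a constant, and (16) gives
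$$
F\sim\kappa\,\Psi(n)A^2\,\frac{(2\pi)^{(d-1)/2}}{\Gamma\big(\frac{d+7}2\big)\sqrt{\mathcal K}}\;\epsilon^{(d+5)/2}.
$$
This extends the first-contact energy law of [8] for $s>d-4$ to general traps and kernels.

As a check, take the harmonic log-gas in three dimensions with unit radius. Then $\kappa=32/27$ and $\Psi A^2=1/\pi$, so $F\sim8\epsilon^4/81$. This matches the force $64\epsilon^3/81$ of [8], where the energy is twice ours.

**The order parameter.** In the exact formula (12), $E$ is the net outward force per unit charge at the wall. The pressure is $qE/(\Omega_dR^{d-1})$, and it remains the order parameter, as proposed in [3].

Its relation to the wall charge changes, however. For $1<\alpha<2$ the proof of Theorem 1 gives $q\asymp\epsilon^{2-\alpha}$ and $E\asymp\epsilon^\alpha$. The pressure is thus of order $q^{2/(2-\alpha)}$ rather than $q^2$, although the two exponents of $\epsilon$ still add up to $2$. In the case (14), the free gas already carries a surface charge. Then $q$ stays of order one while $E\asymp\epsilon^{3/2}$, which produces the order $5/2$.

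## 7. Conclusions

At a regular edge, the cost of a shallow wall is given by the local formula (16) for all $0<\alpha<2$. The interaction enters it only through $\alpha$ and the value of $\Psi$ in the normal direction. The trap enters only through the boundary of the free gas and its edge amplitude. For sub-Coulomb Riesz gases in a ball, (12) replaces (1) at every compression, and (14) shows that $\alpha<2$ is the exact range of the cubic law.

Several questions remain. Theorem 2 determines the leading term of $F$ but says nothing about its derivatives, and we have proved an actual jump of $F'''$ only in the radial setting of Theorem 1. Droplets with singular boundary points are not covered. It would also be interesting to extend the $5/2$ law to gases without symmetry.
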